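\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathsf u}
\newcommand{\vv}{\mathsf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pf}{\noindent{\bf Proof}: }

\title{Half-quantum groups, Hopf path algebras and monoidal representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\uu=\uu_q^+(\g)$ be the half-quantum group of a simply laced simple Lie algebra
$\g\neq sl_2$, at a root of unity of odd order $n$. For $n$ larger than the Coxeter number,
we show that the Clebsch--Gordan problem of $\uu$ contains that of its Hopf quiver, with all
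relations removed and the arrows repeated any number of times. For every odd $n\geq5$ we deduce
that the Green ring of $\uu$ satisfies no polynomial identity, and that it is undecidable whether
a module is a summand of some tensor product of the members of a certain fixed finite list.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple Lie algebra with symmetric Cartan matrix, and let $\uu=\uu_q^+(\g)$ be the
Borel part of the small quantum group at a root of unity $q$ of odd order $n\geq5$, in
characteristic zero. Cibils \cite{ci2} presented $\uu$ as a quotient of a Hopf algebra
$\vv_q^+(\g)$ which is the path algebra of a Cayley graph. He proved that $\uu$ is wild unless
$\g=sl_2$. The wildness of the whole small quantum group, which he expected, was obtained under the
usual restrictions on $n$ by Feldvoss and Witherspoon \cite{fw}.

Wildness concerns the algebra alone and says nothing about tensor products. These are recorded by
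the Green ring, which has the indecomposable modules as a basis and the tensor product as
multiplication. Its determination is the Clebsch--Gordan problem. For $sl_2$ the problem is solved,
and the ring turns out to be commutative although there is no $R$-matrix \cite{ci1,gu,cvz}. In
higher rank only coarser invariants have been computed, and they are commutative as well. This is
the case for the ring generated by simple and projective modules \cite{ci3}. It is also the case
for support varieties, by the tensor product theorems of \cite{nvy,np}; for Hopf algebras which
behave differently see \cite{bw}. One could therefore hope that the tensor structure of $\uu$ is
much simpler than that of the path algebra.

We show that it is not. Let $\vv_r$ be the Hopf path algebra of the Cayley graph with each arrow
repeated $r$ times. Its modules are all the representations of this quiver, nilpotent or not.
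Assume that $\g\neq sl_2$ and that $n$ exceeds the Coxeter number. We attach to each
$\vv_r$-module $M$ a $\uu$-module $\Psi(M)$ whose non-projective part determines $M$, in such a
way that
$$\Psi(M)\otimes\Psi(M')\ \cong\ \Psi(M\otimes M')^{\oplus 2^{N}}$$
up to projective summands, where $N$ is the number of positive roots (Theorem \ref{main}). Thus
the Green ring of $\vv_r$, and that of every Hopf quotient of $\vv_r$, embeds in the rational
stable Green ring of $\uu$. This is a monoidal counterpart of wildness.

One such quotient is the Borel part of the De Concini--Kac algebra. Through it, the group algebra
of a maximal unipotent subgroup of the algebraic group of $\g$ appears inside the rational stable
Green ring of the finite dimensional algebra $\uu$ (Theorem \ref{unip}). This gives a dichotomy
valid for every odd $n\geq5$ (Theorem \ref{dich}). For $sl_2$ the Green ring is commutative of
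finite rank. For all other $\g$ it satisfies no polynomial identity, and the occurrence of a module
in iterated tensor products is algorithmically undecidable. The last assertion uses a theorem of
Roman'kov \cite{ro}. Roots of unity of even order are not treated here.

The idea is to multiply the arrows of a representation by functions whose pairwise products vanish.
The relations of $\uu$ lie in the square of the arrow ideal, so they then hold for free. The
functions live on a thick point of the projective space of cohomology operators of $\uu$. A monoidal
functor turns families over this space into single $\uu$-modules.

The passage from $\uu$ to a Koszul differential graded algebra, and the resulting operators, come
from \cite{gk,abg,np} and, for commutative rings, from \cite{ab}. The splitting in Proposition
\ref{split} adapts an argument of Arinkin and C\u ald\u araru \cite{ac} on self-intersections.
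Section 2 gives the construction and the product formula. In Section 3 we recover $M$ from
$\Psi(M)$ and draw the consequences.

\section{Infinitesimal families for half-quantum groups}

The field $k$ is algebraically closed of characteristic zero. Let $(a_{i,j})$ be the $t\times t$
Cartan matrix of $\g$, with $t\geq2$. Let $\alpha_1,\dots,\alpha_t$ be the simple roots and $h$
the Coxeter number. We number the positive roots $\beta_0=\alpha_1,\beta_1,\dots,\beta_c$, so that
$c=N-1\geq2$. Until Theorem \ref{dich}, the order $n$ of $q$ is odd and $n>h$. In particular
$n\geq5$.

Let $U^+$ be the algebra on generators $E_1,\dots,E_t$ with the quantum Serre relations. It is
graded by weights in the root lattice. Let $G=({\mathbb Z}/n{\mathbb Z})^t$, with generators $K_i$,
and let $U=U^+\rtimes kG$ be the Hopf algebra given by
$$K_iE_jK_i^{-1}=q^{a_{i,j}}E_j,\qquad \Delta K_i=K_i\otimes K_i,\qquad
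\Delta E_j=K_j\otimes E_j+E_j\otimes1 .$$
We use two known facts about $U$ and its root vectors $E_\beta$.
\begin{itemize}
\item[{\bf I}] The elements $E_\beta^n$ are central and algebraically independent. They generate a
Hopf subalgebra $Z$, over which $U$ is free of finite rank. The group $\N$ of characters of $Z$ is
isomorphic to a maximal unipotent subgroup of the algebraic group of $\g$. See \cite[\S3]{dk} and
\cite{dkp}.
\item[{\bf II}] The algebra $U^+$ has a filtration, compatible with weights, whose associated graded
algebra is a skew polynomial ring in the $E_\beta$. See \cite[1.7]{dk}.
\end{itemize}
The half-quantum group is $\uu=U/Z^+U$, where $Z^+$ is the augmentation ideal of $Z$. Note that
$E_\beta^n=0$ is imposed for all positive roots. Its simple modules are the characters of $G$.

Let $F$ be the minimal graded free resolution of $k$ over $U^+$. We let $G$ act on it through the
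weights. Thus $F_0=U^+$, and $F_1$ has a basis $e_1,\dots,e_t$ with $de_j=E_j$. By {\bf II} and
the spectral sequence of the filtration, $\Tor^{U^+}(k,k)$ is a subquotient of a skew exterior
algebra on the root vectors. Hence $F$ has finite total rank, and {\em the weight of each basis
element of $F_i$ is a sum of $i$ distinct positive roots}.

Our first step is to resolve $\uu$ in a way which respects the comultiplication. Let $\Lambda$ be
the exterior algebra on generators $z_0,\dots,z_c$ of degree $-1$. We regard $\uu\otimes\Lambda$ as
a differential graded (dg) bialgebra, with zero differential and with the $z_a$ primitive.

\begin{pro}\label{dg}
There is a dg bialgebra $\bu=U\otimes\Lambda$, with $dz_a\in Z$ of weight $n\beta_a$ and
$dz_0=E_1^n$, such that the projections $\bu\to\uu\otimes\Lambda$ and $\bu\to\uu$ are morphisms of
dg bialgebras. The second one is a quasi-isomorphism.
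\end{pro}
\pf Let $\partial$ be the derivation of $Z$ which multiplies a homogeneous element by its degree
in the $E_j$. Let $\mathsf s$ be the antipode, and consider the Dynkin operator
$D(f)=\mathsf s(f_{(1)})\partial(f_{(2)})$. Since $Z$ is commutative,
$D(ff')=D(f)\epsilon(f')+\epsilon(f)D(f')$, so $D$ kills $1$ and $(Z^+)^2$. Since $Z$ is connected
graded, $D(f)\equiv\partial f$ modulo $(Z^+)^2$. Therefore the elements $y_a=D(E_{\beta_a}^n)$ are
polynomial generators of $Z$ and form a basis of $D(Z)$. After rescaling, $y_0=E_1^n$.

From $\Delta\partial=(\partial\otimes1+1\otimes\partial)\Delta$ we get
$\Delta D(f)=D(f_{(2)})\otimes\mathsf s(f_{(1)})f_{(3)}+1\otimes D(f)$. Hence
$$\Delta y_a=\sum_b y_b\otimes\gamma_{ba}+1\otimes y_a,\qquad\gamma_{ba}\in Z.$$
The coalgebra axioms give $\Delta\gamma_{ba}=\sum_e\gamma_{be}\otimes\gamma_{ea}$ and
$\epsilon(\gamma_{ba})=\delta_{ba}$. Put
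$$dz_a=y_a,\qquad\Delta z_a=\sum_b z_b\otimes\gamma_{ba}+1\otimes z_a .$$
The elements $\Delta z_a$ are odd and graded central, so $\Delta$ extends to an algebra map on
$\bu$. It commutes with $d$, and it is coassociative and counital by the formulas for the
$\gamma_{ba}$. Modulo $Z^+$ the $z_a$ become primitive cycles, so both projections are morphisms.
Finally $\bu$ is the Koszul complex of the $y_a$ on the free $Z$-module $U$, so its cohomology is
$\uu$.
\vskip3mm

Restriction along $\bu\to\uu$ is an equivalence of derived categories and preserves tensor products.
It identifies $D^b(\uu\mbox{-mod})$ with the category of dg $\bu$-modules having finite dimensional
total cohomology. Let $\T$ be the stable category of finite dimensional $\uu$-modules. It is the
quotient of $D^b(\uu\mbox{-mod})$ by the tensor ideal of perfect complexes \cite{ri}.

Let $S=k[\zeta_0,\dots,\zeta_c]$, with $\zeta_a$ of degree $2$. Let $\mathcal A$ be the category of
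finitely generated graded $S\otimes\uu$-modules concentrated in even degrees, where $\uu$ has degree
$0$. We let $\uu$ act on $A\otimes_SA'$ through $\Delta$. By the syzygy theorem, each bounded
complex in $\mathcal A$ has a bounded resolution by objects which are free over $S$.

\begin{pro}\label{theta}
There is a triangle functor $\Theta:D^b(\mathcal A)\to\T$ with $\Theta(S)\cong k$ and with natural
isomorphisms $\Theta(A)\otimes\Theta(A')\cong\Theta(A\otimes_S^LA')$. It vanishes on complexes with
finite dimensional total cohomology.
\end{pro}
\pf Let $\K$ be the exterior algebra over $S$ on $\theta_0,\dots,\theta_c$ of degree $1$, with
differential $\sum_a\zeta_a\,\partial/\partial\theta_a$. The inclusion $k\to\K$ is a
quasi-isomorphism. Let $z_a$ act on $\K$ as the derivation $\partial/\partial\theta_a$.

For a bounded complex $A$, the totalization $\K(A)$ of $\K\otimes_SA$ is a dg module over
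$\uu\otimes\Lambda$, hence over $\bu$. Its cohomology $\Tor^S(k,A)$ is finite dimensional. Define
$\Theta(A)$ to be its image in $\T$.

Since the $z_a$ act by derivations, the product of $\K$ gives a morphism of dg modules
$\K(A)\otimes\K(A')\to\K(A\otimes_SA')$. It is a quasi-isomorphism when $A$ is a bounded complex
of $S$-free objects. Indeed, one may forget the action of $\uu$ and reduce to $A=S$.

For the last assertion it suffices to take for $A$ a character $\lambda$ of $G$, killed by all the
$\zeta_a$. Then $\K(A)$ is a shift of $\Lambda\otimes\lambda=\bu\otimes_U^L\lambda$. This is perfect
over $\bu$, because $F\otimes\lambda$ is a finite resolution of $\lambda$ by finitely generated
projective $U$-modules.
\vskip3mm

We only need families concentrated at one point. Let $O=k[x_1,\dots,x_c]$ and
$\m=(x_1,\dots,x_c)$. A {\em local module} is a finite dimensional $O\otimes\uu$-module $A$ on which
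$\m$ is nilpotent. It determines the object $\widetilde A=A\otimes k[\zeta_0]$ of $\mathcal A$, where
$\zeta_a$ acts as $x_a\zeta_0$ for $a\geq1$. We write $\Theta(A)$ for $\Theta(\widetilde A)$.
Multiplication by $\zeta_0$ is injective on $\widetilde A$ with finite dimensional cokernel, so there
is a natural isomorphism
\begin{equation}\label{per}
\Theta(A)\cong\Theta(A)[2].
\end{equation}

\noindent{\bf Definition}: For $r\geq1$, the Hopf algebra $\vv_r$ is generated by $kG$ and by elements
$Y_{j,s}$, for $1\leq j\leq t$ and $1\leq s\leq r$. The only further relations are
$K_iY_{j,s}K_i^{-1}=q^{a_{i,j}}Y_{j,s}$, and
$\Delta Y_{j,s}=K_j\otimes Y_{j,s}+Y_{j,s}\otimes1$.
\vskip3mm

Modules over $\vv_r$ are always finite dimensional in what follows. Decomposing them under $G$
identifies them with representations of the Cayley quiver of \cite{ci2}, with each arrow repeated
$r$ times. In particular $\vv_1=\vv_q^+(\g)$.

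Fix $r$, and let $I\subset O$ be the ideal generated by the regular sequence
$$(f_1,\dots,f_c)=(x_1^{2r},\,x_2^{2r},\,x_3,\dots,x_c).$$
We use the algebras
$$B=O/I^2,\qquad\Gamma=O/I,\qquad\Gamma'=O/(I+\m^{3r}),\qquad k=O/\m$$
and the monomials $\varepsilon_s=x_1^{r+s-1}x_2^{2r-s}$ for $1\leq s\leq r$. Their exponents lie
between $r$ and $2r-1$, and their degree is $3r-1$. Therefore $\varepsilon_s\varepsilon_{s'}=0$ in
$B$. In $\Gamma'$ they are linearly independent and killed by $\m$. This is where $\g\neq sl_2$ is
needed.

Let $R$ be one of these four algebras and $M$ a $\vv_r$-module. On $M_R=R\otimes M$ let $G$ act
through $M$, and set
$$E_j=\sum_s\varepsilon_s\otimes Y_{j,s}.$$
All products $E_iE_j$ act as zero. Hence the Serre relations and the relations $E_\beta^n=0$ hold,
and $M_R$ is a local module. The formulas for $\Delta E_j$ and $\Delta Y_{j,s}$ show that
\begin{equation}\label{mon}
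M_R\otimes_RM'_{R'}=(M\otimes M')_{R'}
\end{equation}
whenever $R'$ is a quotient of $R$.

The module $M_\Gamma$ extends to the first order neighbourhood $B$ of $\Gamma$. This forces its
derived tensor products to split.

\begin{pro}\label{split}
Let $M$ be a $\vv_r$-module and $A$ a local module with $IA=0$. There is an isomorphism in $\T$,
natural in $A$,
$$\Theta(M_\Gamma)\otimes\Theta(A)\ \cong\
\bigoplus_{i=0}^c\Theta(M_\Gamma\otimes_\Gamma A)[i]^{\oplus\binom ci}.$$
\end{pro}
\pf Let $W$ be a vector space with basis $w_1,\dots,w_c$. Put $T_i=B\otimes W^{\otimes i}$ and
$$d(w_{a_1}\otimes\dots\otimes w_{a_i})=f_{a_1}\,w_{a_2}\otimes\dots\otimes w_{a_i}.$$
Since $I/I^2$ is free over $\Gamma$ on the $f_a$, this is a free resolution of $\Gamma$ over $B$.
The antisymmetrization maps $\bigwedge^iW\to W^{\otimes i}$ define a chain map from the Koszul
resolution of $\Gamma$ over $O$ to $T$. Choose a linear retraction
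$p_i:W^{\otimes i}\to\bigwedge^iW$ of each of them.

As $M_B$ is free over $B$, the complex $M_B\otimes_BT$ is a resolution of $M_\Gamma$ by local
modules. Let $Q$ be a projective resolution of $\widetilde{M_\Gamma}$ in $\mathcal A$, and lift the
identity to a chain map $Q\to(M_B\otimes_BT)^\sim$. The differential of $T\otimes_BA$ is zero,
because $IA=0$. We obtain chain maps in $\mathcal A$, natural in $A$,
$$Q\otimes_S\widetilde A\longrightarrow(M_B\otimes_BT\otimes_BA)^\sim
\stackrel{(p_i)}{\longrightarrow}
\bigoplus_i(M_\Gamma\otimes_\Gamma A)^\sim\otimes{\textstyle\bigwedge^i}W\,[i].$$

Invert $\zeta_0$ and forget the action of $\uu$. By uniqueness of comparison maps up to homotopy, the
first arrow induces on cohomology the antisymmetrization
$M\otimes A\otimes\bigwedge^iW\to M\otimes A\otimes W^{\otimes i}$. So the composite becomes a
quasi-isomorphism. The total cohomology of its cone is finitely generated over $S$, and every
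$\zeta_a$ is nilpotent on it. It is therefore finite dimensional, and Proposition \ref{theta} applies.

\section{Monoidal representation type}

We now show that no information about $M$ is lost in $\Theta(M_\Gamma)$. We will recover the
dimensions of the spaces $\Hom_{\vv_r}(P,M)$ as ranks of linear maps attached to objects of $\T$.
The first tool is a finite complex of the kind used in \cite{ab}. For
$m=(m_0,\dots,m_c)\in{\mathbb N}^{c+1}$ put
$$\beta(m)=\sum_{a=0}^cm_a\beta_a,\qquad x^m=x_1^{m_1}\cdots x_c^{m_c}.$$

\begin{pro}\label{complex}
There are $U$-linear maps $\sigma_m:F\to F$, of odd homological degree and raising weights by
$n\beta(m)$, with $\sigma_0=d$ and with the following property. For a local module $A$, the space
$\Hom_\T(k,\Theta(A)[i])$ is, naturally in $A$, the cohomology in the parity of $i$ of the
${\mathbb Z}/2$-graded complex
$$\mathcal C(A)=\bigoplus_j\Hom_U(F_j,A),\qquad
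\delta\varphi=\sum_m\pm\,x^m\,\varphi\circ\sigma_m .$$
\end{pro}
\pf Give $z_a$ the weight $n\beta_a$. Let $\mathcal P\to k$ be a minimal semifree resolution over
the dg algebra $U^+\otimes\Lambda$, graded by weights. It lies in nonpositive degrees and has finite
rank over $U^+$ in each of them. With $G$ acting through the weights, it computes derived
homomorphisms from $k$ over $\bu$, since $kG$ is semisimple.

As a graded module, $\K(\widetilde A)$ is coinduced from the $U$-module $\widetilde A$. Setting the
$\theta_a$ equal to zero therefore identifies $\Hom_\bu(\mathcal P,\K(\widetilde A))$ with
$\Hom_U(\mathcal P,\widetilde A)$. The differential becomes
$$\varphi\longmapsto\pm\,\varphi\circ d\ \pm\sum_a\zeta_a\,\varphi\circ z_a .$$

Over $U^+$ the complex $\mathcal P$ is a graded free resolution of $k$. So it has $F$ as a
deformation retract, by weight-preserving maps. Apply the homological perturbation lemma, taking the
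sum over $a$ as the perturbation. The series involved are finite in each degree, since $\mathcal P$
lies in nonpositive degrees and $\widetilde A$ in nonnegative ones. We obtain a naturally
quasi-isomorphic complex $\Hom_U(F,\widetilde A)$ with differential
$\varphi\mapsto\sum_m\pm\zeta^m\varphi\circ\sigma_m$. For $m\neq0$, the map $\sigma_m$ is a signed
sum of composites of the retraction data and of the $z_a$, where $z_a$ occurs $m_a$ times. It has
the stated weight.

In large degrees this complex is the periodic complex $\mathcal C(A)$. For large $i$, morphisms
from $k$ to the $i$-th shift of a given bounded complex are the same in $D^b(\uu\mbox{-mod})$ and
in $\T$. We conclude by (\ref{per}).
\vskip3mm

The next observation is a standard weight argument, compare \cite{fp,gk}. Let $X$ be the weight
lattice. A weight which gives the trivial character of $G$ belongs to $nX$.

\begin{pro}\label{weights}
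Let $\nu$ be a sum of distinct positive roots, and let $\mu$ be zero or a simple root. If
$\nu-\mu\in nX$, then $\nu=\mu$.
\end{pro}
\pf Let $\rho$ be the half sum of the positive roots. Let $w$ be the identity if $\mu=0$ and the
reflection in $\mu$ otherwise, so that $w(\rho-\mu)=\rho$. Then $w(\rho-\nu)=\rho+n\xi$ with
$\xi\in X$. Now $\rho-\nu$ is a weight of the simple $\g$-module of highest weight $\rho$, hence so
is $\rho+n\xi$. Its pairing with any coroot therefore has absolute value at most $h-1<n-1$. For a
simple coroot this pairing is $1+n\langle\xi,\alpha_i^\vee\rangle$, so $\xi=0$.
\vskip3mm

For a $\uu$-module $V$, let $V^\uu$ be its space of invariants and put
$$L(V)=V^\uu/(V^\uu\cap E_1V).$$
A projective module is free over $k[E_1]/(E_1^n)$, so $L$ vanishes on it. Hence $L$ is an additive
functor on $\T$, and it is a quotient of $\Hom_\T(k,-)$.

We regard a character $\lambda$ of $G$ as a local module killed by $\m$. Let $\eta:k\to\Theta(k)$
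be the morphism induced by $S\to\widetilde k$.

\begin{pro}\label{lead}
We have $L(\Theta(\lambda)[i])=0$ unless $\lambda$ is trivial and $i$ is even. The spaces
$\Hom_\T(k,\Theta(k))$ and $L(\Theta(k))$ are both one-dimensional, spanned by $\eta$.
\end{pro}
\pf By Proposition \ref{weights}, the only basis element of $F$ fixed by $G$ is $1\in F_0$. So
$\mathcal C(k)$ is one-dimensional and even. Hence $\Hom_\T(k,\Theta(k)[i])$ is $k$ for even $i$ and
zero for odd $i$.

Let $\mathsf a\subset\uu$ be generated by $G$ and $E_1$. Then $L(V)$ embeds in
$V^{\mathsf a}/(V^{\mathsf a}\cap E_1V)$, whose dimension is the number of trivial summands of the
$\mathsf a$-module $V$. The dg subalgebra of $\bu$ generated by $G$, $E_1$ and $z_0$ maps
quasi-isomorphically onto $\mathsf a$, so we may use it to compute restriction to $\mathsf a$.

Over this subalgebra, $\K(\widetilde\lambda)$ is a direct sum indexed by the monomials in
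$\theta_1,\dots,\theta_c$. The summands are shifts of
$(k\oplus k\theta_0)\otimes k[\zeta_0]\otimes\lambda$, and the inclusion of $\lambda$ in this
complex is a quasi-isomorphism. So $\Theta(\lambda)$ restricts to a sum of shifts of $\lambda$, and
$\eta$ restricts to the inclusion of a trivial summand. In particular $\eta$ is nonzero in
$L(\Theta(k))$.

In the stable category of $\mathsf a$, even shifts of $\lambda$ are isomorphic to $\lambda$, and odd
shifts are indecomposable of dimension $n-1>1$. No trivial summand occurs if $\lambda$ is
nontrivial.
\vskip3mm

For a $\vv_r$-module $M$, let $\pi_M:\Theta(M_{\Gamma'})\to\Theta(M_k)$ be induced by reduction
modulo $\m$.

\begin{pro}\label{rank}
The rank of $L(\pi_M[i])$ is $\dim M^{\vv_r}$ for even $i$, and zero for odd $i$.
\end{pro}
\pf The local module $M_k$ is a sum of characters, so the target is zero for odd $i$. By (\ref{per})
we may assume $i=0$. By Propositions \ref{complex} and \ref{lead} we have $L(\Theta(M_k))=M^G$, and
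the image of $L(\pi_M)$ consists of the reductions modulo $\m$ of the elements $\varphi(1)$, where
$\varphi$ is an even cocycle of $\mathcal C(M_{\Gamma'})$.

This image contains $M^{\vv_r}$. Indeed, by naturality it suffices to treat the trivial module, and
$\eta$ factors through $\Theta(\Gamma')$.

Conversely, let $\varphi$ be an even cocycle and let $v\in M^G$ be the reduction of $\varphi(1)$.
Evaluating $\delta\varphi=0$ at $e_j$ gives
$$E_j\varphi(1)=\sum_{m\neq0}\pm\,x^m\varphi(\sigma_me_j).$$
Write $\sigma_me_j=\sum_bu_bb$, where $b$ runs over the basis of $F$ and $u_b\in U^+$. The weights
of $u_b$ and $b$ add up to $\alpha_j+n\beta(m)$. We claim that each term $x^mu_b\varphi(b)$ vanishes.
\begin{itemize}
\item If $u_b$ has degree at least two, it acts as zero on $M_{\Gamma'}$.
\item If $u_b$ is a nonzero scalar, then $b$ has weight $\alpha_j+n\beta(m)$. This contradicts
Proposition \ref{weights}.
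\item Suppose $u_b$ is a nonzero multiple of some $E_l$. Then $u_b\varphi(b)$ is killed by $\m$, so
we may assume $\beta(m)=m_0\alpha_1$ with $m_0\geq1$. The weight
$\alpha_j-\alpha_l+nm_0\alpha_1$ of $b$ is a sum of distinct positive roots. It can only involve
$\alpha_1$ and $\alpha_j$, so the coefficient of $\alpha_1$ in it is at most $2$. But this
coefficient is at least $n-1\geq4$.
\end{itemize}
Therefore $0=E_j\varphi(1)=\sum_s\varepsilon_s\otimes Y_{j,s}v$. The $\varepsilon_s$ are linearly
independent in $\Gamma'$, so all the $Y_{j,s}$ kill $v$.
\vskip3mm

We can now prove the main result. The stable Green ring of $\uu$ is the quotient of its Green ring
by the ideal spanned by the projective modules.

\begin{thm}\label{main}
Let $\g\neq sl_2$ have $N$ positive roots, and let $n>h$ be odd. For every $r\geq1$ there is an
additive functor $\Psi$ from $\vv_r$-modules to the stable category of $\uu_q^+(\g)$ with the
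following properties.
\begin{enumerate}
\item $\Psi(M)\otimes\Psi(M')\cong\Psi(M\otimes M')^{\oplus2^N}$.
\item For each $\vv_r$-module $P$ there is a function $\ell_P\geq0$ on isomorphism classes of $\T$,
additive on direct sums, with $\ell_P(\Psi(M))=2^{N-1}\dim\Hom_{\vv_r}(P,M)$.
\item If $\Psi(M)\cong\Psi(M')$, then $M\cong M'$.
\end{enumerate}
Consequently $[M]\mapsto2^{-N}[\Psi(M)]$ is an injective, non-unital ring homomorphism from the
Green ring of $\vv_r$ to the stable Green ring of $\uu_q^+(\g)$ tensored with $\mathbb Q$.
\end{thm}
\pf Put $\Psi(M)=\Theta(M_\Gamma)\oplus\Theta(M_\Gamma)[1]$. By (\ref{per}) we have
$\Psi(M)[1]\cong\Psi(M)$. Proposition \ref{split}, with (\ref{per}) and (\ref{mon}), gives
$$\Theta(M_\Gamma)\otimes\Theta(M'_\Gamma)\cong\Psi(M\otimes M')^{\oplus2^{c-1}}.$$
The product $\Psi(M)\otimes\Psi(M')$ is a sum of four shifts of this object, and $c+1=N$. This
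proves (1).

Let $P^*$ be the dual of $P$, so that $(M\otimes P^*)^{\vv_r}=\Hom_{\vv_r}(P,M)$. Define
$$\ell_P(V)=\operatorname{rank}L(\operatorname{id}_V\otimes\,\pi_{P^*}).$$
By (\ref{mon}) and the naturality in Proposition \ref{split}, for $V=\Theta(M_\Gamma)$ the morphism
$\operatorname{id}_V\otimes\,\pi_{P^*}$ is isomorphic to
$\bigoplus_i\pi_{M\otimes P^*}[i]^{\oplus\binom ci}$. For $V=\Psi(M)$ we therefore get $2^c$ even
shifts and $2^c$ odd shifts of $\pi_{M\otimes P^*}$. Proposition \ref{rank} gives (2).

By a theorem of Auslander, see \cite{bo}, two modules $M$ and $M'$ over a finite dimensional algebra
are isomorphic if $\dim\Hom(P,M)=\dim\Hom(P,M')$ for all $P$. Applying it to the image of $\vv_r$ in
$\operatorname{End}_k(M\oplus M')$ gives (3). The last assertion follows from (1), (3) and the
Krull--Schmidt theorem.
\vskip3mm

The theorem applies to the modules over any Hopf quotient of $\vv_r$. The quotient $U$ of $\vv_1$
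has the following consequence.

\begin{thm}\label{unip}
Under the same hypotheses there are $\uu$-modules $V_g$, indexed by the elements of the unipotent
group $\N$, which are linearly independent in the stable Green ring and satisfy
$$V_g\otimes V_{g'}\cong V_{gg'}^{\oplus e}\quad\mbox{in }\T,\qquad e=2^N\dim\uu .$$
Hence $g\mapsto[V_g]/e$ embeds the group algebra ${\mathbb Q}\N$ in the rational stable Green ring
of $\uu$.
\end{thm}
\pf For a character $g$ of $Z$ let $U_g=U/(\ker g)U$. By {\bf I} its dimension is $\dim\uu$. The
central subalgebra $Z$ acts on $U_g\otimes U_{g'}$ through the character $gg'$.

The map $a\otimes v\mapsto a_{(1)}\otimes a_{(2)}v$ is an isomorphism from the free $U$-module on
the vector space $U_{g'}$ to the module $U\otimes U_{g'}$. It induces a surjection
$U_{gg'}^{\oplus\dim\uu}\to U_g\otimes U_{g'}$, which is bijective by dimension.

Take $r=1$ and let $V_g$ be a module representing $\Psi(U_g)$. The product formula follows from
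Theorem \ref{main}. Since $\Hom_U(U_g,U_{g'})$ is nonzero exactly when $g=g'$, we also have
\begin{equation}\label{sep}
\ell_{U_g}(V_{g'})>0\quad\Longleftrightarrow\quad g=g'.
\end{equation}
This gives the linear independence.
\vskip3mm

For the last result we drop the hypothesis $n>h$. Recall that for $\g=sl_2$ the Green ring is
commutative and there are only finitely many indecomposable modules \cite{ci1}.

\begin{thm}\label{dich}
Let $\g\neq sl_2$, and let $n\geq5$ be odd.
\begin{enumerate}
\item The Green ring of $\uu_q^+(\g)$ satisfies no polynomial identity. In particular there are
modules with $V\otimes V'\not\cong V'\otimes V$.
\item Let $k=\overline{\mathbb Q}$. There are $\uu_q^+(\g)$-modules $V_1,\dots,V_s$ for which no
algorithm decides whether a given indecomposable module is a direct summand of some product
$V_{i_1}\otimes\dots\otimes V_{i_l}$ with $l\geq1$.
\end{enumerate}
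\end{thm}
\pf Number the simple roots so that $a_{1,2}=-1$. Let $\overline\uu$ be the Hopf quotient of $\uu$
by the $E_j$ with $j>2$. It is the half-quantum group of $sl_3$, with its group enlarged to $G$.

In the preceding proofs we only used that $G$ is a finite abelian group of exponent $n$ which contains
the $K_i$ and acts on each $E_j$ by a character. They apply to $\overline\uu$, whose Coxeter number is
$3<n$. Its group $\N$ is the Heisenberg group of upper unitriangular $3\times3$ matrices over $k$. The
$\overline\uu$-modules form a full subcategory of the $\uu$-modules, closed under tensor products and
direct summands. So it suffices to prove both assertions for $\overline\uu$.

(1) A polynomial identity of the Green ring would give a multilinear one. By Theorem \ref{unip} this
would hold in ${\mathbb Q}\N$, and so in the complex group algebra of the integral Heisenberg group.
The latter has matrix algebras of every size as quotients, which is a contradiction.

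(2) Roman'kov \cite{ro} proved that, for some $p$, the free nilpotent group $H$ of class two and rank
$p$ contains a finitely generated submonoid $H_0$ with undecidable membership problem.

We embed $H$ in $\N$. Choose an algebraic number $\omega$ of degree greater than $p(p+2)$. Send the
$i$-th generator to a unitriangular matrix with superdiagonal entries $a_i=\omega^i$ and
$b_i=\omega^{(p+1)i}$. The $a_i$ are linearly independent over $\mathbb Q$, and so are the entries
$a_ib_j-a_jb_i$ of the commutators for $i<j$. Hence the map is injective.

Let $g_1=1,g_2,\dots,g_s$ generate $H_0$, and put $V_i=V_{g_i}$. Suppose we are given a nonempty word
in the generators of $H$ and their inverses, with value $g$. Form the corresponding tensor product $V$
of the $2p$ fixed modules attached to these letters. It is stably isomorphic to a positive multiple of
$V_g$. We claim that $g\in H_0$ if and only if each non-projective indecomposable summand of the
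$\overline\uu$-module $V$ is a summand of some product of the $V_i$.

If $g\in H_0$, some product of the $V_i$ is stably a positive multiple of $V_g$, so it contains all
these summands. Conversely, by (\ref{sep}) one of these summands $V'$ has $\ell_{U_g}(V')>0$. Suppose
$V'$ is a summand of a product of the $V_i$. That product is stably a multiple of $V_{g'}$ for some
$g'\in H_0$, so $\ell_{U_g}(V_{g'})>0$. By (\ref{sep}) we get $g=g'$, which proves the claim.

Over $\overline{\mathbb Q}$ one can effectively decompose a module into indecomposables and test them
for projectivity. An algorithm as in (2) would therefore decide membership in $H_0$, which is
impossible.

{\small
\begin{thebibliography}{99}

\bibitem{ac} D. Arinkin, A. C\u ald\u araru, When is the self-intersection of a subvariety a
fibration?, Adv. Math. 231 (2012), 815--842.

\bibitem{abg} S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, Quantum groups, the loop Grassmannian, and
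the Springer resolution, J. Amer. Math. Soc. 17 (2004), 595--678.

\bibitem{ab} L. Avramov, R.-O. Buchweitz, Homological algebra modulo a regular sequence with special
attention to codimension two, J. Algebra 230 (2000), 24--67.

\bibitem{bw} D. Benson, S. Witherspoon, Examples of support varieties for Hopf algebras with
noncommutative tensor products, Arch. Math. 102 (2014), 513--520.

\bibitem{bo} K. Bongartz, A generalization of a theorem of M. Auslander, Bull. London Math. Soc. 21
(1989), 255--256.

\bibitem{cvz} H. Chen, F. Van Oystaeyen, Y. Zhang, The Green rings of Taft algebras, Proc. Amer. Math.
Soc. 142 (2014), 765--775.

\bibitem{ci1} C. Cibils, A quiver quantum group, Comm. Math. Phys. 157 (1993), 459--477.

\bibitem{ci2} C. Cibils, Half-quantum groups at roots of unity, path algebras and representation type,
arXiv:q-alg/9702005.

\bibitem{ci3} C. Cibils, The projective class ring of half-quantum groups at roots of unity,
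arXiv:math/9802060.

\bibitem{dk} C. De Concini, V. Kac, Representations of quantum groups at roots of 1, Progr. Math. 92,
Birkh\"auser (1990), 471--506.

\bibitem{dkp} C. De Concini, V. Kac, C. Procesi, Quantum coadjoint action, J. Amer. Math. Soc. 5
(1992), 151--189.

\bibitem{fw} J. Feldvoss, S. Witherspoon, Support varieties and representation type of small quantum
groups, Int. Math. Res. Not. (2010), 1346--1362.

\bibitem{fp} E. Friedlander, B. Parshall, Cohomology of infinitesimal and discrete groups, Math. Ann.
273 (1986), 353--374.

\bibitem{gk} V. Ginzburg, S. Kumar, Cohomology of quantum groups at roots of unity, Duke Math. J. 69
(1993), 179--198.

\bibitem{gu} E. Gunnlaugsd\'ottir, Monoidal structure of the category of ${\sf u}_q^+$-modules,
arXiv:math/0010116.

\bibitem{nvy} D. Nakano, K. Vashaw, M. Yakimov, Noncommutative tensor triangular geometry and the
tensor product property for support maps, arXiv:2008.09924.

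\bibitem{np} C. Negron, J. Pevtsova, Support for integrable Hopf algebras via noncommutative
hypersurfaces, arXiv:2005.02965.

\bibitem{ri} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989),
303--317.

\bibitem{ro} V. Roman'kov, Undecidability of the submonoid membership problem for free nilpotent group
of class $l\geq2$ of sufficiently large rank, Izv. Math. 87 (2023), 798--816.

\end{thebibliography}
}

\end{document}
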